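# An exact freezing criterion for the infinite-bin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which bins of the infinite-bin model freeze, for every reproduction law and every initial configuration. A bin receives finitely many balls if and only if it stays bounded in an explicit deterministic recursion. In that case its final size is concentrated around the deterministic value, with absolute constants. This gives the zero–one law for freezing without monotonicity, and the type of every law without regular variation, answering two questions of Mallein, Ramassamy and Singh. We also characterize the laws under which all locally finite configurations freeze, and the configurations which freeze under all laws.

## 1. Introduction

### The model

A *configuration* is a nonzero map $X:\mathbb Z\to\mathbb Z_+\cup\{\infty\}$ which vanishes far enough to the right. Here $X(k)$ is the number of balls in bin $k$. Balls are ranked from right to left.

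Let $\mu$ be a probability law on $\{1,2,\dots\}$, write $\bar\mu(m)=\mu([m,\infty))$, and let $(\xi_n)$ be i.i.d. with law $\mu$. The infinite-bin model of Foss and Konstantopoulos [FK] obtains $X_n$ from $X_{n-1}$ by adding a ball one bin to the right of the ball of rank $\xi_n$. If there is no such ball, nothing happens.

Let $b$ be the position of the rightmost infinite bin of $X_0$. If there is none, we set $b=-\infty$ and call $X_0$ *locally finite*. Bins $k\le b$ never change. For $k>b$, let
$$Y(k)=\lim_{n\to\infty}X_n(k)-X_0(k).$$
Bin $k$ *freezes* if $Y(k)<\infty$. The law $\mu$ has *type* $d\in\{1,2,\dots,\infty\}$ if, starting from a single infinite bin at $0$, we have $\inf\{k\ge1:Y(k)<\infty\}=d$ almost surely.

### Previous results

To our knowledge, the best results on freezing are those of Mallein, Ramassamy and Singh [MRS]. We use the numbering of the arXiv version.

* If $\mu$ is non-increasing, freezing of a bin has probability $0$ or $1$ (Theorem 1.3). They note that eventual monotonicity suffices, and leave open whether the hypothesis can be dropped (Remark 1.4).
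* If the sequence $\mu(n)$ is regularly varying, the type of $\mu$ is
$$d(\mu):=\inf\Big\{h\in\{1,2,\dots\}:\ \sum_m\bar\mu(m)^h<\infty\Big\}$$
(Theorem 1.7). For general $\mu$, both the existence and the value of the type are left open.
* If $\mu$ is non-increasing and of finite type, all bins of every locally finite configuration freeze. If $\mu$ has infinite type, there is a locally finite configuration in which no bin freezes (Theorem 1.9).
* If $X_0$ is bounded, all bins freeze, for every $\mu$ (Theorem 1.2).

### New results

Let $F(m)=\mu([1,m])$ for integers $m\ge0$. Extend $F$ by linear interpolation, and set $F(\infty)=1$. The counts $S_n(k)=\sum_{j\ge k}X_n(j)$ satisfy
$$S_{n+1}(k)=S_n(k)+\mathbf 1\{\xi_{n+1}\le S_n(k-1)\}.\tag{1}$$
Consider the deterministic recursion
$$s_0=S_0,\qquad s_{n+1}(k)=s_n(k)+F\big(s_n(k-1)\big).\tag{2}$$
It is a discrete-time relative of the liquid bin model, a hydrodynamic limit studied by Ramassamy and Terlat [RT]. No scaling limit is taken here. By induction, $s_n(k)$ is non-increasing in $k$. The total mass that (2) adds to a bin $k>b$ is
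$$\lambda(k)=\sum_{n\ge0}\Big[F\big(s_n(k-1)\big)-F\big(s_n(k)\big)\Big]\in[0,\infty].$$
Throughout, $M$ is any positive integer with $F(M)\ge199/200$.

**Theorem 1.** *Let $\mu$ and $X_0$ be arbitrary, and let $k>b$.*

1. *If $\lambda(k)=\infty$, then $Y(k)=\infty$ almost surely.*
2. *If $\lambda(k)<\infty$, then for every $z\ge1$,*
$$\mathbf P\Big(|Y(k)-\lambda(k)|>42\sqrt{z\lambda(k)}+360z+20M\Big)\le8e^{-z}.$$

*In particular, the zero–one law always holds, and*
$$\mathbf P(Y(k)<\infty)>0\iff\mathbf P(Y(k)<\infty)=1\iff\mathbf E\,Y(k)<\infty\iff\lambda(k)<\infty.$$

The criterion yields two series tests. Fix $k>b$. If the initial ball of rank $m$ lies to the left of bin $k$, let $h_m\ge1$ be its distance from that bin. The sums below run over these ranks.

**Theorem 2.** *Let $\mu$ and $X_0$ be arbitrary.*

1. *If $\sum_m(c\,\bar\mu(m))^{h_m}<\infty$ for some $c>1$, then $Y(k)<\infty$ a.s.*
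2. *If $\sum_m(c\,\bar\mu(m))^{h_m}/h_m!=\infty$ for some $c\in(0,1)$, then $Y(k)=\infty$ a.s.*

**Theorem 3.**

1. *Every law $\mu$ has a type, equal to $d(\mu)$. More generally, if $b$ is finite and $h\ge1$, then bin $b+h$ freezes a.s. if and only if $h\ge d(\mu)$.*
2. *Under a law $\mu$, all bins of every locally finite configuration freeze a.s. if and only if $\mathbf E\,\xi_1^a<\infty$ for some $a>0$.*
3. *All bins of a locally finite configuration $X_0$ freeze a.s. under every law if and only if*
$$\limsup_{h\to\infty}X_0(-h)^{1/h}<\infty.$$

Section 6 shows that both tests in Theorem 2 can be sharp at the factorial scale. It also shows that the asymptotic behaviour of $\bar\mu$ alone does not determine freezing.

**Method.** We record the content of a bin as a function of rank instead of time. In both (1) and (2), each such profile is approximately determined by the preceding one through the same nonlinear operator. A symmetrization inequality shows that, in a suitable weighted norm, relative errors grow by at most an absolute factor per bin. Additive errors contract much faster. This lets us sum the noise coming from infinitely many bins. Truncation of the initial configuration and a contraction estimate based on the tail of $\mu$ were used in [MRS] for bounded configurations.

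## 2. Profiles

If the initial number of balls is smaller than $\min\operatorname{supp}\mu$, neither system moves and there is nothing to prove. We exclude this case from now on. Then $F(S_0(j))>0$ for some $j$. By induction to the right of $j$, and by monotonicity to the left, we get $s_n(k)\to\infty$ and a.s. $S_n(k)\to\infty$ for every $k$.

### Three operators

Set
$$\kappa=F(M),\qquad\varepsilon=\frac1\kappa-1\le\frac1{199},\qquad G(u)=F(u\vee M)\in[\kappa,1].$$
Let $\nu$ be the measure on $[0,\infty)$ with tail
$$\bar\nu(u)=\nu([u,\infty))=\frac1{G(u)}-1.$$
It has no atoms, and its total mass is $\varepsilon$.

Let $\mathcal P$ be the set of non-decreasing $1$-Lipschitz functions $f$ on $[0,\infty)$ with $f(0)=0$. For $f\in\mathcal P$ define
$$Tf(r)=\int\nu(dv)\int_{v-f(v)}^{v}G(u)\,\mathbf 1_{u\le r}\,du.$$
By Fubini's theorem, $Tf$ is absolutely continuous, with derivative
$$(Tf)'(u)=G(u)\,\nu\{v>u:\ v-f(v)<u\}\in[0,\varepsilon]\quad\text{a.e.}\tag{3}$$
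We also use the linear, order-preserving operators
$$Lf(r)=\int_{[0,r]}f\,d\nu,\qquad Wf(r)=\int f(v\wedge r)\,\nu(dv),$$
defined for all continuous $f$. Note that $L1\le W1=\varepsilon$. For a non-decreasing function, $f(\infty)$ denotes its limit.

**Lemma 4.** *For $f,g\in\mathcal P$ and $r\ge0$,*
$$\kappa Lf\le Tf\le Wf,\tag{4}$$
$$Tf(r)-Tg(r)\le\int_{\{v:\ v-f(v)\le r\}}(f-g)_+\,d\nu,\tag{5}$$
$$LWf\le4\,WTf.\tag{6}$$

*Proof.* The set $[v-f(v),v]\cap[0,r]$ has length $f(v)$ if $v\le r$. If $v>r$, its length is $(f(v)-(v-r))_+\le f(r)$. This gives (4).

The difference of the inner integrals defining $Tf(r)$ and $Tg(r)$ is at most $(f(v)-g(v))_+$. It is non-positive if $v-f(v)>r$. This gives (5).

Finally, by symmetry in $v$ and $w$,
$$\begin{aligned}LWf(r)&=\iint\mathbf 1_{v\le r}\,f(v\wedge w)\,\nu(dv)\nu(dw)\le\iint\mathbf 1_{v\wedge w\le r}\,f(v\wedge w)\,\nu(dv)\nu(dw)\\&=2\iint\mathbf 1_{v\le w\wedge r}\,f(v)\,\nu(dv)\nu(dw)=2\,WLf(r).\end{aligned}$$
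Since $Lf\le2Tf$ by (4), we obtain (6). ∎

### The profiles of a trajectory

A *trajectory* $Z$ is either the solution $s$ of (2), or a realization of $S$ with $S_n(k)\to\infty$ for all $k$. We interpolate it linearly in time. For $k\le b$ we have $Z_t(k)=\infty$. For $k>b$,
$$1\ge Z_{n+1}(k)-Z_n(k)\ge Z_{n+1}(k+1)-Z_n(k+1)\ge0.\tag{7}$$
The mass received by a bin $k>b$ up to time $t$ is
$$R_t(k)=Z_t(k)-Z_t(k+1)-X_0(k).$$
Thus $R_\infty(k)$ is $\lambda(k)$ for $Z=s$, and $Y(k)$ for $Z=S$.

The *initial profile* of bin $k$ is
$$\sigma_k(r)=r\wedge S_0(k)-r\wedge S_0(k+1).$$
Its *profile* $f_k$ is defined by $f_k(r)=\sigma_k(r)$ for $r\le S_0(k)$ and, when $k>b$, by
$$f_k(Z_t(k))=Z_t(k)-Z_t(k+1),\qquad t\ge0.$$
By (7), $f_k$ is well defined, belongs to $\mathcal P$, and satisfies $f_k\ge\sigma_k$. Moreover $(f_k-\sigma_k)(Z_t(k))=R_t(k)$.

For $k>b$, put
$$p_n=1-\frac{F(Z_n(k))}{F(Z_n(k-1))},\qquad A_t(k)=\int_0^tp_{\lfloor\theta\rfloor}\,dZ_\theta(k),$$
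with $p_n=0$ if the denominator vanishes.

**Lemma 5.** *For every trajectory and every $k>b$, the function $Tf_{k-1}$ vanishes on $[0,S_0(k)]$, and*
$$|Tf_{k-1}(Z_t(k))-A_t(k)|\le M+2\qquad\text{for all }t\ge0.$$

*Proof.* The function $\psi(v)=v-f_{k-1}(v)$ is non-decreasing, and equals $v\wedge S_0(k)$ for $v\le S_0(k-1)$. Hence, if $u\le S_0(k)$, no $v>u$ satisfies $\psi(v)<u$. The first claim follows from (3).

Let $u>S_0(k)$, and let $t$ be the first time at which $Z_t(k)=u$. Then
$$\psi(v)<u\iff v<Z_t(k-1).$$
Indeed, if $k-1=b$, both sides always hold. Otherwise the equivalence follows from the description of $\psi$ above and the identity $\psi(Z_\theta(k-1))=Z_\theta(k)$. So the right side of (3), for $f=f_{k-1}$, equals
$$G(u)\,\nu\big((u,Z_t(k-1))\big)=1-\frac{G(Z_t(k))}{G(Z_t(k-1))}=:q_t.$$
Consequently $Tf_{k-1}(Z_t(k))=\int_0^tq_\theta\,dZ_\theta(k)$ for all $t$.

Both $p$ and $q$ lie in $[0,1]$. The steps $n$ with $Z_n(k)<M$ increase $Z(k)$ by at most $M+1$ in total, so they contribute at most $M+1$ to the error. At every other step $p_n=q_n$. By (7), those steps contribute at most the total variation of $q$. The numerator and denominator in $q$ are monotone with values in $[\kappa,1]$, so this variation is at most $2\varepsilon\le1$. ∎

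**Lemma 6.** *Let $k>b$. The profiles of $s$ satisfy*
$$|f_k-\sigma_k-Tf_{k-1}|\le M+2.\tag{8}$$
*For $\delta\in(0,1]$ and $z>0$, with probability at least $1-2e^{-z}$ the profiles of $S$ satisfy*
$$|f_k-\sigma_k-Tf_{k-1}|\le\delta\,Tf_{k-1}+z/\delta+2M+4\quad\text{on }[0,\infty).\tag{9}$$

*Proof.* The left sides vanish on $[0,S_0(k)]$, so it suffices to consider points $r=Z_t(k)$. For $Z=s$, recursion (2) gives $A_t(k)=R_t(k)$, and (8) follows from Lemma 5.

For $Z=S$ we use the standard exponential supermartingale, as in [Fr]. We drop $k$ from $R$ and $A$. Let $I_n=\mathbf 1\{\xi_{n+1}\le S_n(k-1)\}$. Given $\xi_1,\dots,\xi_n$ and $I_n$, the increment
$$R_{n+1}-R_n=\mathbf 1\{S_n(k)<\xi_{n+1}\le S_n(k-1)\}$$
is Bernoulli with parameter $p_nI_n=A_{n+1}-A_n$. For $|\eta|\le1$ we have $e^\eta-1\le\eta+\eta^2$. Hence
$$\exp\big(\eta(R_n-A_n)-\eta^2A_n\big)$$
is a nonnegative supermartingale starting at $1$. Apply the maximal inequality with $\eta=\pm\delta$. With probability at least $1-2e^{-z}$,
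$$|R_n-A_n|\le\delta A_n+z/\delta\quad\text{for all }n.$$
This extends to real times by linear interpolation, and Lemma 5 gives (9). ∎

## 3. The comparison estimate

We now translate the bin of interest to $0$, so that $b<0$. Fix $\delta\in(0,1/32]$ and $E>0$, and set
$$\delta_k=32^{k}\delta,\qquad E_k=64^{-k}E\qquad(k\le0).$$
Call a trajectory *$(\delta,E)$-regular* if
$$|f_k-\sigma_k-Tf_{k-1}|\le\delta_k\,Tf_{k-1}+E_k\tag{10}$$
for every $k\le0$ that lies to the right of all its infinite bins.

Let $X_0^N$ consist of the $N$ rightmost balls of $X_0$, or of all balls if there are fewer. Thus $S_0^N=S_0\wedge N$, and the initial profiles satisfy $\sigma_k^N\le\sigma_k$. We always take $N\ge\max(M,S_0(0))$. Then Section 2 applies to $X_0^N$, and $X_0^N(0)=X_0(0)$.

**Proposition 7.** *Let $Z^N$ and $Z$ be $(\delta,E)$-regular trajectories started from $X_0^N$ and $X_0$ respectively. Either one may be random or deterministic. Then $R^N_\infty(0)<\infty$ and*
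$$(1-16\delta)\,R^N_\infty(0)\le R_\infty(0)+5E.$$

*Proof.* Let $f_k$ be the profiles of $Z^N$, and $g_k$ those of $Z$. Choose an integer $\ell$ with $b\le\ell<0$ such that $X_0^N$ has no ball to the left of bin $\ell$. That bin receives nothing in $Z^N$, so
$$f_\ell=\sigma_\ell^N\le\sigma_\ell\le g_\ell.$$
By (4), (10) and induction, $f_k$ is bounded for $\ell\le k\le0$.

**Step 1: a local estimate.** Fix $\ell<k\le0$, and write $\tau=Tf_{k-1}$ and $\sigma=\sigma_k^N$. From (10),
$$\tau\le2(f_k-\sigma+E_k),\qquad f_k-\sigma\le2\tau+E_k.\tag{11}$$
We claim that
$$v-f_k(v)\le r\quad\Longrightarrow\quad\tau(v)\le4f_k(v\wedge r)+5E_k.\tag{12}$$
For $v\le r$ this follows from (11), so suppose $v>r$. By Lemma 5, $\tau$ vanishes on $[0,S_0^N(k)]$, and $\sigma$ is constant beyond that interval. With (3), this gives $\tau'\le\varepsilon(1-\sigma')$ a.e. Using $v-r\le f_k(v)$ and then (11),
$$\tau(v)-\tau(r)\le\varepsilon\big(v-r-\sigma(v)+\sigma(r)\big)\le\varepsilon\big(2\tau(v)+E_k+\sigma(r)\big).$$
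Since $\varepsilon\le1/4$, we get $\tau(v)\le2\tau(r)+\frac12(E_k+\sigma(r))$. Bounding $\tau(r)$ by (11) proves (12).

**Step 2: induction over the bins.** We prove, for $\ell<k\le0$, that
$$Tf_{k-1}-Tg_{k-1}\le2\delta_k\,Wf_{k-1}+2E_k,\tag{13}$$
$$f_k-g_k\le4\delta_k\,Wf_{k-1}+4E_k.\tag{14}$$
For $k=\ell+1$, (13) follows from (5) and $f_\ell\le g_\ell$.

For any $k$, (13) implies (14). Indeed, regularity and $\sigma_k^N\le\sigma_k$ give
$$f_k-g_k\le2\delta_kTf_{k-1}+(1-\delta_k)(Tf_{k-1}-Tg_{k-1})+2E_k,$$
and $Tf_{k-1}\le Wf_{k-1}$ by (4).

Now assume (14) for some $k\le-1$. Fix $r\ge0$ and let $\tau=Tf_{k-1}$. The set $\{v:v-f_k(v)\le r\}$ is an interval $[0,J]$ with $r\le J<\infty$. By (5), (14) and (6),
$$Tf_k(r)-Tg_k(r)\le4\delta_k\,LWf_{k-1}(J)+4\varepsilon E_k\le16\delta_k\,W\tau(J)+4\varepsilon E_k.$$
Applying (12) at the point $v\wedge J$ gives
$$W\tau(J)=\int\tau(v\wedge J)\,\nu(dv)\le4\,Wf_k(r)+5\varepsilon E_k.$$
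Therefore
$$Tf_k(r)-Tg_k(r)\le64\delta_k\,Wf_k(r)+(80\delta_k+4)\,\varepsilon E_k.$$
Here $64\delta_k=2\delta_{k+1}$. Also $80\delta_k\le1$, so the last term is at most $320\,\varepsilon E_{k+1}\le2E_{k+1}$. This is (13) for $k+1$.

**Step 3: conclusion.** By (4) and (11),
$$Wf_{-1}(\infty)=Lf_{-1}(\infty)\le2\,Tf_{-1}(\infty)\le4\big(R^N_\infty(0)+E\big).$$
Let $r\to\infty$ in (14) with $k=0$. We obtain
$$R^N_\infty(0)\le R_\infty(0)+16\delta\big(R^N_\infty(0)+E\big)+4E,$$
which proves the proposition. ∎

## 4. Proof of Theorem 1

Take $k=0$, and write $Y=Y(0)$ and $\lambda=\lambda(0)$. Let $Y^N$ and $\lambda^N$ be the same quantities for $X_0^N$, using the same variables $\xi_n$.

By induction on $n$ in (1) and (2), we have $S^N_n(j)\to S_n(j)$ and $s^N_n(j)\to s_n(j)$ as $N\to\infty$, for all $n$ and $j$. This uses that the counts in (1) are integers or infinite, and that $F$ is continuous on $[0,\infty]$. Since received mass is non-decreasing in time,
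$$Y\le\liminf_NY^N,\qquad\lambda\le\liminf_N\lambda^N.\tag{15}$$

Fix $z\ge1$ and $\delta\in(0,1/32]$, and set $E=z/\delta+2M+4$. By (8), deterministic trajectories are $(\delta,E)$-regular. For a random trajectory, apply (9) to each relevant bin $j\le0$ with parameters $\delta_j$ and $2^{-j}z$. Since $2^{-j}z/\delta_j=64^{-j}z/\delta$, the trajectory is $(\delta,E)$-regular outside an event of probability at most
$$2\sum_{i\ge0}e^{-2^iz}\le4e^{-z}.$$

*Lower bound.* Apply Proposition 7 with $Z^N=s^N$ and $Z=S$. The event that $S$ is regular does not depend on $N$. So (15) gives
$$\mathbf P\big((1-16\delta)\lambda\le Y+5E\big)\ge1-4e^{-z}.\tag{16}$$
If $\lambda=\infty$, then $\mathbf P(Y=\infty)\ge1-4e^{-z}$ for every $z\ge1$. This proves part 1.

*Upper bound.* Suppose $\lambda<\infty$. Proposition 7 with $Z^N=S^N$ and $Z=s$ gives
$$\mathbf P\big((1-16\delta)Y^N>\lambda+5E\big)\le4e^{-z}.$$
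By (15) and Fatou's lemma, the same bound holds with $Y$ in place of $Y^N$.

Now $(1-16\delta)^{-1}\le1+32\delta\le2$. Together with (16), this shows that with probability at least $1-8e^{-z}$,
$$|Y-\lambda|\le32\delta\lambda+10E=32\delta\lambda+10z/\delta+20M+40.$$
Choose $\delta=(32+\sqrt{\lambda/z})^{-1}$. The right side is then at most $42\sqrt{z\lambda}+360z+20M$. This proves part 2. Integrating the tail bound gives $\mathbf E\,Y<\infty$, and the stated equivalences follow. ∎

## 5. Proofs of Theorems 2 and 3

From here on, all profiles are those of deterministic trajectories. For $f\in\mathcal P$ and $h\ge1$,
$$W^hf(\infty)=\int f(v_1\wedge\dots\wedge v_h)\,d\nu^{\otimes h}=\int\bar\nu^{\,h}\,df,\qquad L^hf(\infty)=\frac1{h!}\int\bar\nu^{\,h}\,df.\tag{17}$$
The second formula holds because $L^hf(\infty)$ is the same multiple integral restricted to $v_1\le\dots\le v_h$, and $\nu$ has no atoms.

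### Proof of Theorem 2

By (4) and (8), for $j>b$,
$$\sigma_j+\kappa Lf_{j-1}-(M+2)\ \le\ f_j\ \le\ \sigma_j+Wf_{j-1}+(M+2).$$
Iterate the lower bound, starting from $f_j\ge\sigma_j$ at an arbitrary bin $j$ with $b\le j<k$. Iterate the upper bound for the truncated system, whose profiles vanish far to the left, and then use (15). In both cases the constants add up to at most $(M+2)/(1-\varepsilon)\le2M+4$. By (17),
$$\sum_{h\ge1}\frac{\kappa^h}{h!}\int\bar\nu^{\,h}\,d\sigma_{k-h}-(2M+4)\ \le\ \lambda(k)\ \le\ \sum_{h\ge1}\int\bar\nu^{\,h}\,d\sigma_{k-h}+2M+4.\tag{18}$$

The measure $d\sigma_{k-h}$ is Lebesgue measure on the union of the intervals $[m-1,m]$ with $h_m=h$. For $m>M$ and $u\in[m-1,m]$,
$$\bar\mu(m+1)\le\bar\nu(u)\le\bar\mu(m)/\kappa.$$
For part 1, choose $M$ so large that $1/\kappa\le c$. Then (18) gives $\lambda(k)<\infty$.

For part 2, choose $M$ so large that $\kappa\ge c$. The ranks with $h_m=h$ are consecutive. So replacing $\bar\mu(m)$ by $\bar\mu(m+1)$ lowers their contribution to the series by a telescoping sum of size at most $1/h!$. The series therefore still diverges, and (18) gives $\lambda(k)=\infty$.

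In both cases Theorem 1 concludes. ∎

We need one more lower bound, which has no factorial.

**Lemma 8.** *Let $X_0$ be locally finite and $h\ge1$. For every integer $m>M$ with $m\ge S_0(k-h)$,*
$$X_0(k)+\lambda(k)\ge X_0(k-h)\,\big(\mu(m)/2\big)^h-2(M+3).$$

*Proof.* We have $\nu([m-1,m])\ge\mu(m)$, and $f_{j-1}\ge(f_{j-1}(m)-1)_+$ on $[m-1,m]$. So (4) and (8) give
$$f_j(m)\ge\tfrac12\mu(m)f_{j-1}(m)-(M+3).$$
Iterate this $h$ times from $f_{k-h}(m)\ge X_0(k-h)$, and use $f_k(m)\le X_0(k)+\lambda(k)$. ∎

### Proof of Theorem 3

*Part 1.* For $k=b+h$, we have $h_m=h$ for all but finitely many $m$. Each series in Theorem 2 therefore converges exactly when $\sum_m\bar\mu(m)^h$ does.

*Part 2.* The moment condition is equivalent to $d(\mu)<\infty$. One direction is Markov's inequality. For the other, $\sum_m\bar\mu(m)^d<\infty$ implies by monotonicity that $m\bar\mu(m)^d$ is bounded.

Suppose $d=d(\mu)<\infty$ and $X_0$ is locally finite. All but finitely many ranks satisfy both $h_m\ge d$ and $2\bar\mu(m)\le1$. So Theorem 2(1) applies with $c=2$.

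If $d(\mu)=\infty$, the conclusion follows from part 1 and [MRS, Theorem 1.9]. Here is also a direct argument. Choose $0=N_0<N_1<\cdots$ such that
$$\sum_{N_{h-1}<m\le N_h}\frac{(\bar\mu(m)/2)^{2h}}{(2h)!}\ge1\qquad(h\ge1).$$
Put $N_h-N_{h-1}$ balls in bin $-h$ for each $h\ge1$, and none elsewhere. For any fixed $k$, the distance $k+h$ lies in $[1,2h]$ for all large $h$. By Theorem 2(2), a.s. no bin freezes.

*Part 3.* Suppose the limsup is finite, and fix $k$. There is $K\ge1$ such that $X_0(k-h)\le K^h$ for all $h\ge1$. For any law, $2\bar\mu(m)\le1/(2K)$ for all but finitely many $m$. So Theorem 2(1) applies with $c=2$.

Conversely, suppose the limsup is infinite. Choose $1\le n_1<n_2<\cdots$ with $X_0(-n_i)\ge4^{in_i}$. The integers $m_i=S_0(-n_i)$ are strictly increasing. Define $\mu(m_i)=2^{-i}$ for $i\ge1$. For fixed $k$ and large $i$, Lemma 8 with $h=k+n_i$ gives
$$X_0(k)+\lambda(k)\ge2^{(i-1)n_i-(i+1)k}-2(M+3).$$
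The right side tends to infinity with $i$. By Theorem 1, a.s. no bin freezes. ∎

## 6. Sharpness of the series tests

For $\gamma>0$, let $X_0(-h)=\lceil(h!)^\gamma\rceil$ for $h\ge1$, with all other bins empty. Define two laws by
$$\bar\mu_1(m)=\frac1{1+\log m},\qquad\mu_2\big(\lceil\exp(e^{\sqrt i})\rceil\big)=e^{-\sqrt i}-e^{-\sqrt{i+1}}\quad(i\ge0).$$
Their tails are equivalent: $\bar\mu_1(m)\sim\bar\mu_2(m)\sim1/\log m$.

**Proposition 9.** *Under $\mu_1$, a.s. all bins freeze if $\gamma<2$, and none does if $\gamma>2$. Under $\mu_2$, a.s. all bins freeze if $\gamma<1$, and none does if $\gamma>1$.*

*Proof.* Fix $k$ and let $h\to\infty$. Bin $k-h$ contains $h^{(\gamma+o(1))h}$ balls. Their ranks satisfy $\log m\sim\gamma h\log h$, so $\bar\mu(m)=h^{-1+o(1)}$ for both laws. Theorem 2 therefore gives, for both laws, freezing when $\gamma<1$ and non-freezing when $\gamma>2$.

Consider $\mu_2$ with $\gamma>1$. The smallest atom $m\ge S_0(k-h)$ has an index $i$ with $e^{\sqrt i}\sim\gamma h\log h$. Thus
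$$\mu_2(m)\sim\frac{e^{-\sqrt i}}{2\sqrt i}=h^{-1+o(1)},$$
and Lemma 8 gives $\lambda(k)=\infty$.

It remains to treat $\mu_1$ with $\gamma<2$. There is a constant $K$ such that, for a.e. $u\ge M$,
$$-(\log\bar\nu)'(u)=\frac{F'(u)}{F(u)(1-F(u))}\le\frac K{u\log u}.$$
Since $\log S_0(k-h)\sim\gamma h\log h$, there is $h_0$ such that $u\mapsto\sqrt u\,\bar\nu(u)^h$ is non-decreasing on $[S_0(k-h),\infty)$ for every $h\ge h_0$.

Let $f_j$ be the profiles of $s^N$. Take $h\ge h_0$ and $f=f_{k-h-1}$. Then $Tf$ vanishes on $[0,S_0(k-h)]$. This follows from Lemma 5 if $S_0(k-h)\le N$, and otherwise $f=0$. Hence
$$\int\bar\nu^{\,h}\,d(Tf)\le\int\nu(dv)\,\bar\nu(v)^h\int_{v-f(v)}^v\sqrt{v/u}\,du\le2\int f\,\bar\nu^{\,h}\,d\nu=\frac2{h+1}\int\bar\nu^{\,h+1}\,df.$$
Set $w_h=\int\bar\nu^{\,h}\,df_{k-h}$. Applying $W^h$ to (8) and using (17), we obtain
$$w_h\le\int\bar\nu^{\,h}\,d\sigma_{k-h}+(M+2)\varepsilon^h+c_hw_{h+1}.$$
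Here $c_h=2/(h+1)$ for $h\ge h_0$, and by (4) we may take $c_h=1$ for $h<h_0$. Since $w_h=0$ for large $h$, iteration yields
$$\lambda^N(k)\le w_0\le C\sum_{h\ge0}\frac{2^h}{h!}\Big(1+\int\bar\nu^{\,h}\,d\sigma_{k-h}\Big),$$
with $C$ independent of $N$. The last integral is $h^{(\gamma-1+o(1))h}$, so the series converges when $\gamma<2$. By (15), $\lambda(k)<\infty$, and Theorem 1 concludes. ∎
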